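# Tian's categorification of the Clifford algebra via a Wick complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian constructed a diagrammatic monoidal DG category whose Grothendieck ring is an infinite Clifford algebra, together with a categorical action that lifts the Fock representation. We give a short proof of both results. It rests on one finite complex of chord diagrams, whose Euler characteristic is Wick's formula for a vacuum expectation value.

## 1. Introduction

Let $Cl_{\mathbb Z}$ be the ring with generators $a_i$ $(i\in\mathbb Z)$ and relations

$$a_i^2=0,\qquad a_ia_{i+1}+a_{i+1}a_i=1,\qquad a_ia_j=-a_ja_i\quad(|i-j|>1).$$

Let $V$ be the free abelian group on the semi-infinite monomials $i_1\wedge i_2\wedge\cdots$, where $i_1>i_2>\cdots$ and $i_{r+1}=i_r-1$ for large $r$. Write $\psi_j$ and $\psi_j^*$ for wedging and contracting with $j$. The *Fock representation* on $V$ is given by $a_{2j}=\psi_j^*$ and $a_{2j-1}=\psi_j+\psi_{j-1}$.

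As in [T1], all categories are linear over $\mathbb F_2$, and $K_0$ of a DG category means the Grothendieck group of its homotopy category $H^0$.

**Theorem** (Tian [T1, Theorems 1.1 and 1.2]).

**(a)** *The diagrammatic DG category $\mathcal{CL}$ of §2 is strict monoidal, $H^0(\mathcal{CL})$ is triangulated, and $K_0(\mathcal{CL})\cong Cl_{\mathbb Z}$ as rings.*

**(b)** *There are a DG algebra $R$ and a DG category $DGP(R)$, generated by projective DG $R$-modules, such that $H^0(DGP(R))$ is triangulated, $\mathcal{CL}$ acts on $DGP(R)$, and $K_0(DGP(R))\cong V$ as $Cl_{\mathbb Z}$-modules.*

**Previous work.** The only proof I know is Tian's. It introduces a second diagrammatic category with a recursively defined differential and proves a normal form theorem for its morphisms. It then shows that the resulting algebra $R$ is formal and computes $K_0$ from a quiver. Finally it constructs $R$-bimodules and verifies the relations of $\mathcal{CL}$ on their tensor products. Part (a) is deduced from this action.

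Tian later extended $R$ and the bimodules to characteristic zero [T2]. Other categorical Clifford actions appear in [CS, G, FPS, GS]. They concern different categories.

**What is new.** We attach to each word $\mathbf a$ an explicit finite complex $W(\mathbf a)$ and prove that $W$ is a DG functor (Proposition 5). Every verification is a local statement about a few chords. Part (a) then follows from $W(\varnothing)=\mathbb F_2$, independently of (b). In (b), the action is concatenation of words, so no further relations need checking. The proof uses no normal forms, formality or bimodules, and no lemma of [T1].

**Sources of ideas.** Our ungraded operators are a chord version of the Heisenberg category actions of Khovanov [K] and Rosso–Savage [RS]. The differential is modelled on the resolution of crossings in [LOT]. Passing to an associated graded is familiar from nil Hecke categories [MR, §6.2]. The quotient in §5 follows the universal construction of [BHMV].

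**Standard facts used.** For a DG category $\mathcal A$, let $\operatorname{Tw}\mathcal A$ be the DG category of finite one-sided twisted complexes [BK]. It is generated from $\mathcal A$ by shifts and cones, and its homotopy category is triangulated. DG functors extend to twisted complexes and induce exact functors. Strict monoidal structures and actions extend by

$$(X,\delta)\otimes(Y,\delta')=(X\otimes Y,\ \delta\otimes1+1\otimes\delta'),$$

with the summands ordered lexicographically.

## 2. The category

We write the pictures of [T1, §2.1] as formulas. Throughout, $e,e'$ denote even integers and $o,o'$ odd integers.

The objects of $\mathcal C$ are finite words in the alphabet $\mathbb Z$, and $\otimes$ is concatenation. The generating morphisms are

- cups $u_i:\varnothing\to(i,i+1)$ and caps $c_i:(i+1,i)\to\varnothing$, of degree $0$;
- dots $t:(e+2)\to(e)$ and $t:(o)\to(o+2)$, of degree $0$;
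- crossings $s_{a,b}:(a,b)\to(b,a)$, of degree $(-1)^{a-b}$ if $a>b$ and $-(-1)^{a-b}$ if $a\le b$.

The dotted cup and dotted cap are

$$\dot u_e=(t\otimes1)u_{e-1}:\varnothing\to(e+1,e),\qquad \dot c_e=c_e(t\otimes1):(e-1,e)\to\varnothing .$$

The following homogeneous relations are imposed for all labels for which they make sense.

**(R1)** The zigzag and cap-slide relations:
$$(c\otimes1)(1\otimes u)=1,\qquad (1\otimes c)(u\otimes1)=1,$$
$$(1\otimes c)(s\otimes1)=(c\otimes1)(1\otimes s),\qquad c(t\otimes1)=c(1\otimes t).$$
The corresponding cup slides follow from these.

**(R2)** $tt=0$.

**(R3)** $c_e\dot u_e=\dot c_eu_{e-1}=1$.

**(R4)** The double crossing is
$$s_{b,a}s_{a,b}=\begin{cases}0&a=b,\\ 1+\dot u_ec_e&(a,b)=(e+1,e),\\ 1+u_{e-1}\dot c_e&(a,b)=(e-1,e),\\ 1&\text{otherwise.}\end{cases}$$

**(R5)** $(s\otimes1)(1\otimes s)(s\otimes1)=(1\otimes s)(s\otimes1)(1\otimes s)$.

**(R6)** $s(t\otimes1)=(1\otimes t)s$ and $s(1\otimes t)=(t\otimes1)s$, whenever the two sides have the same degree.

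The differential vanishes on cups, caps and crossings, except that

$$ds_{i,i}=1,\qquad ds_{i+1,i}=u_ic_i .$$

By (R1), the dots can be written as

$$t=(c_{e+1}\otimes1)(1\otimes\dot u_e)\ \text{ on }(e+2),\qquad t=(1\otimes c_{e-1})(\dot u_e\otimes1)\ \text{ on }(e-1).\tag{1}$$

The differential $dt$ is the curl obtained by replacing $\dot u_e$ with $s_{e,e+1}u_e$ in (1).

These formulas define a derivation $d$ of the free graded monoidal category on the generators. Its square vanishes on the generators, hence everywhere. Let $\mathcal C$ be the DG category so presented, that is, the quotient by the tensor ideal generated by the relations and their differentials. (Tian checks that the differentials of the relations are redundant. We do not need this.) Put $\mathcal{CL}=\operatorname{Tw}\mathcal C$.

Call $B$ an *extension* of $A$ and $A'$ if it is isomorphic, by a closed map of degree $0$, to the cone of a map $A'[-1]\to A$ or $A[-1]\to A'$.

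**Lemma 1.** *The word $(i,i)$ is contractible. If $|a-b|>1$, then $(a,b)$ is isomorphic to an odd shift of $(b,a)$. If $o=e\pm1$, then $(o,e)$ is an extension of $\varnothing$ and an odd shift of $(e,o)$.*

*Proof.* The first claim is $ds_{i,i}=1$, and the second follows from (R4). For the third, consider the sequences of closed maps of degree $0$

$$(e,e+1)[-1]\xrightarrow{\ s\ }(e+1,e)\xrightarrow{\ c_e\ }\varnothing,\qquad \varnothing\xrightarrow{\ u_{e-1}\ }(e-1,e)\xrightarrow{\ s\ }(e,e-1)[1].$$

Write either one as $A\xrightarrow{j}B\xrightarrow{p}A'$. Relations (R3) and (R4) give maps $r,\sigma$ of degree $0$ with $rj=1$, $p\sigma=1$ and $jr+\sigma p=1$. Thus $B=A\oplus A'$ as a graded object. Since $j$ and $p$ are closed, $B$ is the cone of $r\,d\sigma$. ∎

Hence $a_i\mapsto[(i)]$ defines a ring homomorphism

$$\gamma:Cl_{\mathbb Z}\to K_0(\mathcal{CL}).$$

It is surjective because words generate $\mathcal{CL}$ under shifts and cones.

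## 3. The Wick complex

A *pairing* of a word is a partition of its positions into pairs, called *chords*, each with an odd letter at its left end and an even letter at its right end. A chord $(o,e)$ has *weight* $(o+1-e)/2$. It is *admissible* if its weight is $0$ or $1$, that is, if $|o-e|=1$. It is *short* if its ends are adjacent.

Let $W(\mathbf a)$ be the vector space with basis the pairings of $\mathbf a$ all of whose chords are admissible. Any other pairing stands for $0$. In particular, $W(\varnothing)=\mathbb F_2$.

We first let the generators act without regard to degree, and then take leading terms.

### 3.1. Operators

To each generator, applied at any place in a word, we attach an operator denoted by the corresponding capital letter.

- $S$ interchanges the two letters, keeping their chords attached. It gives $0$ if they are joined to each other.
- $T$ relabels the letter. This raises the weight of its chord by $1$.
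- $U_{e-1}$ inserts a short chord $(e-1,e)$.
- $C_e$ deletes the letters $(e+1,e)$ if they form a short chord, and gives $0$ otherwise.
- $U_e$, the *cut*, inserts the letters $(e,e+1)$ in a gap. It is the sum, over all chords $(o,e')$ passing over that gap, of the result of replacing that chord by $(o,e)$ and $(e+1,e')$.
- $C_{e-1}$, the *splice*, deletes the letters $(e,e-1)$ and replaces their chords $(o,e)$ and $(e-1,e')$ by $(o,e')$.

Consequently $\dot U_e$ inserts a short chord $(e+1,e)$. Similarly, $\dot C_e$ deletes a short chord $(e-1,e)$, and gives $0$ if those letters are not joined.

**Lemma 2.** *Operators applied at disjoint places commute. The operators satisfy (R1)–(R6), except that $S^2=1$ on $(i,i)$.*

*Proof.* Two dots raise a weight by $2$, which gives (R2). Relation (R3) inserts a short chord and deletes it. The operator $S^2$ is the projection onto pairings in which the two letters are not joined, which gives (R4) with the stated exception. Both sides of (R5) give $0$ if two of the three letters are joined, and otherwise reverse the three letters. Relation (R6) is immediate for all labels.

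The remaining assertions concern composites of two operators. We claim that in such a composite the intermediate pairing is admissible whenever the initial and final ones are. Only a chord created by the first operator and consumed by the second could fail, and both operators must then be dots, cuts or splices. There is at most one such chord, since the two pieces of a cut cannot be spliced to each other. With primes marking outputs, the weights in a dot, a cut and a splice satisfy, respectively,

$$w'=w+1,\qquad w_1'+w_2'=w+1,\qquad w'=w_1+w_2.$$

Suppose that all but one of the weights in such an equation lie in $\{0,1\}$. Then the remaining weight is $\ge0$ if it is an output, and $\le1$ if it is an input. Our chord is an output of one operator and an input of the other, so it is admissible. We may therefore ignore admissibility in the rest of the proof.

An operator applied elsewhere does not change whether two given adjacent letters are joined. It also induces a bijection on the chords passing over a given gap. Corresponding cuts and splices give the same pairing in either order. So operators at disjoint places commute.

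A zigzag does one of two things. It may insert a short chord and splice it to the chord at the given letter. Or it may cut and then delete a short chord, in which case only the cut of the chord at the given letter survives. Both are the identity. Finally, the two sides of a cap slide delete the same chord or splice the same two chords. This proves (R1). ∎

### 3.2. The differential

Let $Q$ be a set of four positions whose letters read $o,o',e,e'$ from left to right. They can be paired in two ways:

$$N=\{(o,e'),(o',e)\}\quad\text{(nested)},\qquad X=\{(o,e),(o',e')\}\quad\text{(crossed)}.$$

The *sign* of $Q$ is $\varepsilon=\operatorname{sgn}(o'-e)$, determined by its two inner letters. Define an operator $D_Q$, which leaves all other chords unchanged, by

$$N\mapsto X\mapsto0\quad\text{if }\varepsilon=+1,\qquad\qquad X\mapsto N\mapsto0\quad\text{if }\varepsilon=-1.$$

It kills pairings in which $Q$ is not a union of two chords. For four positions with any other pattern of parities, put $D_Q=0$. Let $D=\sum_QD_Q$, and write $[D,G]=DG+GD$.

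**Lemma 3.** *We have $D^2=0$. For each generator $g$ with operator $G$, the commutator $[D,G]$ is the operator attached to $dg$.*

*Proof.* **Step 1: short chords.** Inserting or deleting a short chord commutes with $D_Q$ unless $Q$ consists of that chord and a chord passing over it. In that case the short chord supplies the inner letters of $Q$.

If these letters are $(e-1,e)$, then $D_Q$ kills $N$, so $[D,U_{e-1}]=0$. If they are $(e+1,e)$, then $D_Q$ sends $N$ to $X$ and never produces $N$. Therefore

$$[D,C_e]=0,\qquad [D,\dot U_e]=SU_e.$$

**Step 2: crossings.** Let $S$ act on $(a,b)$, and let the sets $Q$ move with the letters. Then $S$ commutes with $D_Q$ unless $Q$ contains both letters. For the sets $Q$ containing both, there are four cases.

- *The letters are equal.* On a given pairing, only the union $Q$ of the chords at the two letters contributes. The operator $S$ exchanges $N$ and $X$ and preserves $\varepsilon$. So $[D,S]=1$.
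- *They are distinct and have the same parity.* Both terms of $[D_Q,S]$ vanish unless $N$ and $X$ are both admissible. That forces $|a-b|=2$, with both partners labelled $(a+b)/2$. Now $S$ exchanges $N$ and $X$ and also reverses $\varepsilon$. So $[D,S]=0$.
- *They are $(e,o)$.* Here $D_Q$ can act only after $S$, which makes the two chords cross. The result is $0$ unless $o=e-1$. In that case it consists of the spliced chord and a short chord, so $[D,S]=U_{e-1}C_{e-1}$.
- *They are $(o,e)$.* Here $D_Q$ can act only before $S$, and $S$ kills $N$. The result is $0$ unless the letters form a short chord with $o=e+1$. For $o=e+1$, summing over the chords passing over it gives $[D,S]=U_eC_e$.

These are the required formulas.

**Step 3: $D^2=0$.** First suppose that all odd letters precede all even letters. Interchanges of letters of equal parity are invertible. They commute with $D^2$, because $[D^2,S]=[D,[D,S]]=0$ by Step 2.

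Using such interchanges, we can arrange any pairing so that its chords of weight $0$ are nested, while its chords of weight $1$ enclose them and cross one another. Then $D$ kills the pairing. Indeed, every nested pair has $\varepsilon=-1$. Switching a crossed pair with $\varepsilon=-1$ would give an inner chord of weight $\le0$, and hence an outer chord of weight $\ge2$.

For a general word, induct on the number of pairs in which an even letter precedes an odd one. The composite

$$W(\cdots e,o\cdots)\xrightarrow{S}W(\cdots o,e\cdots)\xrightarrow{S}W(\cdots e,o\cdots)$$

is the identity. By Step 2, at least one of the two maps commutes with $D$. So the outer space, with its operator $D$, is a subspace or a quotient of the middle one, where $D^2=0$ by induction.

**Step 4: cuts, splices and dots.** On $(i+1,i)$, Steps 2 and 3 give

$$0=[D,[D,S]]=[D,U_i]\,C_i+U_i\,[D,C_i].$$

For even $i$, the operator $C_i$ is surjective and commutes with $D$, so $[D,U_i]=0$. For odd $i$, the operator $U_i$ is injective and commutes with $D$, so $[D,C_i]=0$. The formula for $[D,T]$ now follows from (1) and $[D,\dot U_e]=SU_e$. ∎

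### 3.3. Degrees

Define the *degree* of a pairing to be the sum of the signs $\varepsilon$ over all its pairs of crossing chords. Its parity is that of the number of crossings. Thus the Euler characteristic of $W(\mathbf a)$ is the signed sum over pairings in Wick's formula [W].

Say that an operator has *order $\ge k$* if it sends each pairing of degree $n$ to a sum of pairings of degree $\ge n+k$.

**Lemma 4.** *The operator $D$ has order $\ge1$. The operator attached to a generator $g$ has order $\ge\deg g$.*

*Proof.* **The operator $D$.** Suppose that $N$ and $X$ are both admissible, so that $o'-e=\varepsilon$. We must show $\varepsilon(\deg X-\deg N)\ge1$. The two chords themselves contribute $1$ to the left side.

Consider a third chord, with labels $(p,q)$. Its contributions to $\deg N$ and $\deg X$ agree if it ends before $e$, starts after $o'$, or encloses all four letters. Three positions remain.

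| Order of the letters | Contribution to $\deg X-\deg N$ |
|---|---|
| $p,o,o',e,q,e'$ | $\operatorname{sgn}(o'-q)-\operatorname{sgn}(o-q)$ |
| $o,p,o',e,e',q$ | $\operatorname{sgn}(p-e)-\operatorname{sgn}(p-e')$ |
| $o,p,o',e,q,e'$ | $\operatorname{sgn}(p-e)+\operatorname{sgn}(o'-q)$ |

Each entry, multiplied by $\varepsilon$, is nonnegative. In the first row, $o=e\pm1$ gives $\varepsilon(o'-o)\ge0$. In the second, $e'=o'\pm1$ gives $\varepsilon(e'-e)\ge0$. In the third, $(p-e)+(o'-q)=\varepsilon\pm1$, so the two signs cannot both be $-\varepsilon$.

**Crossings.** Only the contribution of the two chords being moved can change, and it changes by $\pm1$. If $a,b$ have opposite parity, the change is $\operatorname{sgn}(b-a)=\deg s_{a,b}$. If they have the same parity, only the case $a>b$ needs an argument.

Suppose that $a>b$ are even, and let $o$ be the nearer of their two partners. If the chords are nested, then $o$ is joined to $a$. So $o>b$, and $S$ creates a crossing of sign $+1$. If the chords cross, then $o$ is joined to $b$. So $o<a$, and $S$ removes a crossing of sign $-1$. The odd case follows by reversing the word and replacing each letter $i$ by $1-i$, which preserves degrees.

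**The other generators.** A dot raises an odd label or lowers an even one, so it decreases no sign. Short chords cross nothing, so inserting or deleting one preserves degree. Finally, $U_iC_i=[D,S]$ has order $\ge1-1=0$. Hence so do the cut $U_e=(U_eC_e)\dot U_e$ and the splice $C_{e-1}=\dot C_e(U_{e-1}C_{e-1})$. ∎

Let $\partial$ be the component of $D$ of degree $1$. For a generator $g$ applied at any place, let $W(g)$ be the component of $G$ of degree $\deg g$.

**Proposition 5.** *The assignment $\mathbf a\mapsto(W(\mathbf a),\partial)$ is a DG functor from $\mathcal C$ to finite-dimensional complexes.*

*Proof.* If two operators have orders $\ge k$ and $\ge l$, the degree $k+l$ component of their product is the product of their components of degrees $k$ and $l$. So, by Lemma 4, every homogeneous identity in Lemmas 2 and 3 passes to the components just defined. The exceptional identity $S^2=1$ on $(i,i)$ gives $W(s_{i,i})^2=0$ in degree $-2$, as (R4) requires.

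Thus $\partial^2=0$, and $W$ respects the interchange law and (R1)–(R6) at every place in a word. Moreover $W(df)=[\partial,W(f)]$ for generators, and hence for all diagrams. In particular, $W$ also kills the differentials of the relations. ∎

## 4. Proof of (a)

Extend $W$ to twisted complexes and take Euler characteristics. This gives an additive map $K_0(\mathcal{CL})\to\mathbb Z$ sending $1$ to $1$. So $\ker\gamma$ contains no nonzero integer. It remains to recall why every nonzero two-sided ideal of $Cl_{\mathbb Z}$ contains one.

Any element lies in the subring generated by $a_{2m+1},\dots,a_{2n}$ for some $m<n$. This subring is also generated by

$$b_i=a_{2i},\qquad b_i^*=a_{2i-1}-a_{2i-3}+\cdots\pm a_{2m+1}\qquad(m<i\le n).$$

These elements have square zero and anticommute, except that $b_ib_i^*+b_i^*b_i=1$. The ring $A$ defined by these relations is spanned by $4^{n-m}$ monomials. It acts on $\Lambda(\mathbb Z^{n-m})$ by wedging and contracting. The product $\prod_i b_i^*b_i$ acts as the projection onto $\Lambda^0$, and its left and right multiples give all matrix units. Hence $A$ is a full matrix ring over $\mathbb Z$.

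The ideal generated by a nonzero integer matrix contains a nonzero integer multiple of the identity. Therefore $\gamma$ is injective, which proves (a). ∎

## 5. Proof of (b)

### 5.1. The action

Put $\omega_n=(2n+2,2n+4,\dots)$. A *state* is an infinite word $x$ that, for all large $n$, has the form $x^{(n)}\omega_n$ with $x^{(n)}$ finite. A *costate* is a left-infinite word $z$ of the form $(\dots,2n+3,2n+1)z^{(n)}$ for all large $n$. For large $n$, all letters of $x^{(n)}$ and $z^{(n)}$ are at most $2n$.

States form a DG category with morphism complexes

$$\mathcal C_\infty(x,y)=\varinjlim_n\ \mathcal C(x^{(n)},y^{(n)}),$$

where the transition maps are $f\mapsto f\otimes1$. The category $\mathcal C$ acts strictly on $\mathcal C_\infty$ by concatenation on the left.

Suppose that all letters of a finite word $\mathbf b$ are at most $2n$. Every admissible pairing of $(2n+1)\,\mathbf b\,(2n+2)$ joins the last letter to the first. This chord crosses nothing. Switching it with another chord gives $0$, and so does cutting it with labels at most $2n$. Hence

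$$W\big((2n+1)\,\mathbf b\,(2n+2)\big)=W(\mathbf b)$$

as complexes, compatibly with all diagrams whose labels are at most $2n$. Each costate $z$ therefore defines a DG functor on $\mathcal C_\infty$ by

$$W_z(x)=W(z^{(n)}x^{(n)})\qquad(n\gg0).$$

Let $\mathcal V$ be the quotient of $\mathcal C_\infty$ by the DG ideal of morphisms killed by every $W_z$. Since $W_z(1_{\mathbf a}\otimes f)=W_{z\mathbf a}(f)$, the action of $\mathcal C$ descends to $\mathcal V$. So $\mathcal{CL}$ acts on $\operatorname{Tw}\mathcal V$. Moreover,

$$\mathbf a\,(o)\,\omega_n\cong0\ \text{ in }\mathcal V\qquad\text{if }o<2n,\tag{2}$$

because the letter $o$ has no admissible partner to its right.

### 5.2. The algebra

Call a state *even* if all its letters are even. Let $\mathcal B$ be the full subcategory of $\mathcal V$ on the nondecreasing even states, and put

$$R=\bigoplus_{x,y\in\mathcal B}\mathcal V(x,y),\qquad f\cdot g=g\circ f.$$

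As in [T1], this is a DG algebra with orthogonal idempotents $1_x$. Let $DGP(R)$ be generated by the projective DG modules $R1_x$ under shifts and cones. By the Yoneda lemma it is equivalent to $\operatorname{Tw}\mathcal B$, so its homotopy category is triangulated.

The inclusion $\operatorname{Tw}\mathcal B\subset\operatorname{Tw}\mathcal V$ is a DG equivalence. To see this, it suffices to build each state from $\mathcal B$ by shifts and extensions. Write the state as $\mathbf a\omega_n$, with all letters of $\mathbf a$ at most $2n$. Induct on the number of pairs in $\mathbf a$ in which an odd letter precedes an even one.

If there is such a pair, there is an adjacent one, and Lemma 1 reduces the number. If there is none, then either $\mathbf a$ ends in an odd letter and (2) applies, or all its letters are even and Lemma 1 sorts them.

The action of $\mathcal{CL}$ thus transfers to $DGP(R)$.

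### 5.3. The Grothendieck group

The vectors $|n\rangle=n\wedge(n-1)\wedge\cdots$ of $V$ satisfy

$$a_{2n}|n\rangle=|n-1\rangle,\qquad a_o|n\rangle=0\quad(o<2n).$$

For a state $x=(i_1,\dots,i_r)\omega_n$, the vector $v_x=a_{i_1}\cdots a_{i_r}|n\rangle$ is therefore independent of $n$. As $x$ runs over the strictly increasing even states, $v_x$ runs over the semi-infinite monomials, up to sign. Define $\phi:V\to K_0(\operatorname{Tw}\mathcal V)$ on this basis by $\phi(v_x)=[x]$.

Then $\phi(v_x)=[x]$ for every state $x$. Indeed, take $n$ large. The Clifford relations express $a_{i_1}\cdots a_{i_r}$ as an integer combination of monomials in the same generators, each of which either has strictly increasing even indices or ends in an odd index. Apply this identity to $|n\rangle$ and, through $\gamma$, to $[\omega_n]$. Monomials of the second kind kill both, by (2). This proves the claim, and it follows that $\phi$ is a surjective map of $Cl_{\mathbb Z}$-modules.

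For injectivity, attach to an even state $x=(x_1,x_2,\dots)$ the costate $x^*=(\dots,x_2-1,x_1-1)$. If $y$ is also even, a basis of $W_{x^*}(y)$ consists of the bijections from the positions of $x^{(n)}$ to those of $y^{(n)}$ that lower each letter by $0$ or $2$.

Suppose that $\sum_y k_y[y]=0$ is a nontrivial relation among strictly increasing even states. Fix a large $n$. Among the states with nonzero coefficient, choose $x$ so that the sum of the letters of $x^{(n)}$ is least. Then $W_{x^*}(y)=0$ for every other state $y$ in the relation. The complex $W_{x^*}(x)$ is spanned by the fully nested pairing, which has degree $0$. Taking the Euler characteristic of $W_{x^*}$ gives $k_x=0$, a contradiction.

Hence $\phi$ is an isomorphism, which proves (b). ∎

## 6. Complement: a basis of $R$

The theorem is now proved. This section makes $R$ explicit and compares it with Tian's algebra.

**Proposition 6.** *Let $x,y$ be even states, and let $\iota\in W_{x^*}(x)$ be the fully nested pairing. Then $f\mapsto W_{x^*}(f)\iota$ is an isomorphism of complexes $\mathcal V(x,y)\to W_{x^*}(y)$.*

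*Proof.* Every element of $W(\mathbf b)$ has the form $W(h)1$ for some $h:\varnothing\to\mathbf b$ using no label larger than those of $\mathbf b$. To see this, induct on the number of pairs in which an odd letter precedes an even one. If there are none, then $W(\mathbf b)=0$ or $\mathbf b=\varnothing$. Otherwise (R4) writes $1_{\mathbf b}$ as a sum of maps factoring through words with fewer such pairs.

Take $n$ large, and write $\mathbf x,\mathbf x^*,\mathbf y$ for the truncations of $x,x^*,y$. Nested cups give a closed map $\eta:\varnothing\to\mathbf x^*\mathbf x$ with $W(\eta)1=\iota$, so our map is a chain map. By the zigzag relations, every map $\varnothing\to\mathbf x^*\mathbf y$ has the form $(1\otimes f)\eta$. This proves surjectivity.

Likewise, for any finite word $\mathbf z$, every element of $W(\mathbf z\mathbf x)$ has the form $W(g\otimes1)\iota$ with $g:\mathbf x^*\to\mathbf z$. If $W(1\otimes f)$ kills $\iota$, the interchange law shows that it kills all such elements. So every $W_z$ kills $f$, which proves injectivity. ∎

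Thus $R$ has a basis of bijections between nondecreasing even states that lower each letter by $0$ or $2$ and are eventually trivial.

Tian's algebra is generated by dots and crossings with even labels. His differential of a dot is obtained by pushing the odd strand of the curl to the right and discarding the final term, a computation that is valid in $\mathcal V$ by (2). So his algebra maps to ours. The map takes his basis of canonical diagrams [T1, §4.3] to the basis above, and the two algebras agree. This comparison is not used in the proof of the theorem.
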